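\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\top}
\newcommand{\de}{\mathrm d}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\wh}{\widehat}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\title{Propensity score matching for a marginal hazard ratio\\ without strict overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propensity score matching is often recommended when some scores are close to zero or one, yet its limit theory excludes such scores. We determine the large-sample distribution of the matching estimator of the marginal hazard ratio, with a fixed number of matches and a fitted score, without a tail condition on the score. The estimator is root-$n$ normal when the inverse scores have finite mean. Otherwise it converges more slowly, and it is normal given the matching weights exactly when a truncated mean of the inverse scores is slowly varying. Under power tails the limit is an explicit Poisson series whose tails are thinner than Gaussian. One resampling procedure gives valid intervals in all of these regimes.
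\end{abstract}

\section{Introduction}

The marginal hazard ratio compares the survival of one population under two treatments. In observational studies it is often estimated by fitting a Cox model to a sample matched on the propensity score. One reason to prefer propensity score matching (PSM) to inverse probability weighting is its stability when some scores are extreme. This stability has been seen in simulations (Busso et al., 2014; Wang et al., 2019), but the limit theory for PSM does not cover it.

Wang et al.\ (2019) derived a normal limit for the PSM estimator of the marginal hazard ratio with a fixed number $M$ of matches. They assume bounded covariates and \emph{strict overlap}, meaning that the score is bounded away from zero and one. Their argument adapts that of Abadie and Imbens (2016) for average effects. Later work treats a growing number of matches (He and Han, 2024) and quantile effects (Galvao et al., 2026). The last three papers also assume strict overlap, and their theorems concern a score whose coefficients are rounded to a grid. Strict overlap fails as soon as a logistic score has an unbounded index. In particular it fails in all three confounded simulation designs of Wang et al.

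More is known about weighting. Khan and Tamer (2010) showed that limited overlap can rule out the root-$n$ rate. Ma and Wang (2020) obtained normal and stable limits for weighted means when the score has a regularly varying tail. For matching, Armstrong and Koles\'ar (2021) point out that normality can fail under limited overlap, and Viel (2026) gives convergence rates for covariate matching when assignment probabilities approach zero. To our knowledge, neither the range in which the normal limit holds nor the law that replaces it has been determined.

This article answers both questions for the estimator as it is computed in practice, without rounding, trimming or sample splitting. We first extend the normal limit of Wang et al.\ to every score whose inverse has finite mean. For all remaining scores we give one distributional approximation, which needs no regular variation. It yields a necessary and sufficient condition for normality given the weights, and an explicit limit under power tails. That limit has the rate of inverse probability weighting but has thin tails, which supports the empirical preference for matching. We then construct confidence intervals that do not require knowing the regime.

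Section 2 gives the notation and assumptions, and Section 3 defines the estimator. Section 4 contains the limit theorems and Section 5 the resampling procedure. Section 6 applies the results to the simulation design of Wang et al., and Section 7 states what remains open. The proofs are in the appendix.

\section{Notation, Model, and Assumptions}

\subsection{Potential outcomes and the causal hazard ratio}

For $\omega=0,1$, let $U^{(\omega)}$ be the potential time to an event or censoring, and let $\Delta^{(\omega)}$ be the event indicator. Put $Y^{(\omega)}(t)=I(U^{(\omega)}\ge t)$ and $N^{(\omega)}(t)=I(U^{(\omega)}\le t,\Delta^{(\omega)}=1)$. Write $y_\omega(t)$ and $\nu_\omega(t)$ for their means, and $\nu=\nu_0+\nu_1$. We fix $\tau$ with $y_\omega(\tau)>0$ and $\nu_\omega(\tau)>0$ for both arms. All time integrals are over $[0,\tau]$. Define
\begin{equation}\label{G}
Q(\beta,t)=\frac{\exp(\beta)y_1(t)}{y_0(t)+\exp(\beta)y_1(t)},\qquad
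G(\beta)=\sum_{\omega=0}^1\int\{\omega-Q(\beta,t)\}\,\de\nu_\omega(t).
\end{equation}
The function $G$ is strictly decreasing and has a unique root $\beta_0$. Let $A=-G'(\beta_0)>0$. Under the marginal proportional hazards model with independent censoring, $\beta_0$ is the log marginal hazard ratio. Our proofs do not use that model. Without it, $\beta_0$ is what a Cox fit would estimate in a trial with equal allocation (Lin and Wei, 1989).

With $\de\Lambda_0=\de\nu/\{y_0+\exp(\beta_0)y_1\}$, set
\begin{equation}\label{H}
H(\omega)=\int\{\omega-Q(\beta_0,t)\}\{\de N^{(\omega)}(t)-\exp(\beta_0\omega)Y^{(\omega)}(t)\,\de\Lambda_0(t)\}.
\end{equation}
These variables are bounded, and $E\{H(0)+H(1)\}=0$.

\subsection{Observed data and assumptions}

We observe $n$ independent copies of $(X,W,U,\Delta)$, with covariates $X\in\mathbb R^d$ and treatment $W\in\{0,1\}$. Let $\pi_\omega=P(W=\omega\mid X)$.

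\begin{assumption}[Consistency and unconfoundedness]
$(U,\Delta)=(U^{(W)},\Delta^{(W)})$, and $W$ is independent of $(U^{(0)},\Delta^{(0)},U^{(1)},\Delta^{(1)})$ given $X$.
\end{assumption}

\begin{assumption}[Score model]
$\pi_1=e(X^\T\theta_0)$, where $e:\mathbb R\to(0,1)$ is twice continuously differentiable, $e'>0$, and $\kappa=e'/\{e(1-e)\}$ and $\kappa'$ are bounded. Also $E|X|^2<\infty$, and $E(XX^\T)$ is nonsingular. The first coordinate of $X$ has a nonzero coefficient and a lower semicontinuous conditional density given the other coordinates.
\end{assumption}

The logistic link has $\kappa=1$. When $X$ is bounded, the bounds on $\kappa$ and $\kappa'$ are no restriction.

\begin{assumption}[Bounded variation]
The functions $s\mapsto E\{Y^{(\omega)}(t)\mid X^\T\theta=s\}$ and $s\mapsto E\{N^{(\omega)}(t)\mid X^\T\theta=s\}$ have total variation bounded uniformly over $\omega$, $t\le\tau$ and $\theta$ near $\theta_0$.
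\end{assumption}

This takes the place of the usual Lipschitz conditions and allows jumps. None of these assumptions limits how close the score may come to zero or one. We measure overlap by
\[
\Omega=\frac1{\pi_0}+\frac1{\pi_1},\qquad \ell(z)=E\min(z,\Omega),
\]
and define $a_n>0$ and $b_n$ by
\begin{equation}\label{rate}
a_n^2=n\,\ell(a_n),\qquad b_n=a_n/n .
\end{equation}
Since $\ell(z)/z$ decreases to zero, $a_n$ is unique and $b_n\to0$. Moreover $nb_n^2\to E\Omega\in[4,\infty]$. The function $\ell$ is \emph{slowly varying} if $\ell(2z)/\ell(z)\to1$ as $z\to\infty$, which includes the case $E\Omega<\infty$.

Call arm $\omega$ \emph{heavy} if $E(1/\pi_\omega)=\infty$, and \emph{light} otherwise. The last assumption is empty when $E\Omega<\infty$.

\begin{assumption}[Outcomes at extreme scores]
For each heavy arm $\omega$, the conditional law of $H(\omega)$ given $X^\T\theta=s$ converges weakly to a nondegenerate law as $s\to(-1)^\omega\infty$ and $|s|\,|\theta-\theta_0|\to0$.
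\end{assumption}

Let $\Pi_\omega$ be this limit, shifted to have mean zero. For a light arm let $\Pi_\omega$ be the point mass at zero. At $\theta=\theta_0$ the convergence already follows from Assumption 3. Assumption 4 adds nondegeneracy and stability under small changes of $\theta$. It is the analogue of Assumption 2(ii) of Ma and Wang (2020).

\section{The PSM estimator of the marginal hazard ratio}

Let $\wh\theta$ be a consistent root of the likelihood equation for $\theta_0$. For the logistic link this is the maximum likelihood estimator. Fix $M\ge1$. Let $\mathcal J_i$ be the set of the $M$ units in the opposite arm whose fitted scores $e(X_j^\T\wh\theta)$ are closest to that of unit $i$, with ties broken by labels. If unit $i$ is used $k_i$ times as a match, its weight is $w_i=1+k_i/M$. Put
\[
\wh y_\omega(t)=\frac1n\sum_{i:W_i=\omega}w_iY_i^{(\omega)}(t),\qquad
\wh\nu_\omega(t)=\frac1n\sum_{i:W_i=\omega}w_iN_i^{(\omega)}(t).
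\]
Substituting these in \eqref{G} gives $\wh Q$ and $\wh G$. The PSM estimator $\wh\beta$ is the root of $\wh G$. It is the weighted Cox estimator of Wang et al.\ (2019).

\section{Main Results}

\subsection{Asymptotic results with integrable inverse scores}

Let $\mu_\omega$ and $\sigma_\omega^2$ be the mean and variance of $H(\omega)$ given $\pi_1$. With $\kappa$ evaluated at $X^\T\theta_0$, define
\begin{gather*}
\lambda_M(p)=\frac{2M+1}{2Mp}-\frac p{2M},\qquad
V_G=\sum_{\omega=0}^1E\{\sigma_\omega^2\lambda_M(\pi_\omega)\}+E\{(\mu_0+\mu_1)^2\},\\
c=E\big[\kappa\,\pi_0\,\cov\{X,H(1)\mid\pi_1\}-\kappa\,\pi_1\,\cov\{X,H(0)\mid\pi_1\}\big],\qquad
\cI=E(\kappa^2\pi_0\pi_1XX^\T).
\end{gather*}

\begin{theorem}\label{t1}
Under Assumptions 1--3, $\wh\beta-\beta_0=O_p(b_n)$. If $E\Omega<\infty$, then
\[
n^{1/2}(\wh\beta-\beta_0)\to\mathcal N(0,A^{-2}\widetilde V_G)\quad\text{in distribution},\qquad \widetilde V_G=V_G-c^\T\cI^{-1}c .
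\]
\end{theorem}

This is the limit in Theorem 2 of Wang et al.\ (2019), with strict overlap replaced by $E\Omega<\infty$. The minus sign in $c$ agrees with the covariance computed in their appendix; the statement of their theorem has a plus sign.

\subsection{Asymptotic results with nonintegrable inverse scores}

Given the data, draw independent $\varepsilon_i\sim\Pi_{W_i}$, and put
\[
T_n=\frac{A(\wh\beta-\beta_0)}{b_n},\qquad Z_n=\frac1{a_n}\sum_{i=1}^nw_i\varepsilon_i .
\]
Let $\Psi_n$ be the conditional law of $Z_n$ given the data, and $s_n^2$ its variance. Both depend on the data only through the weights in the two arms. We regard $\Psi_n$ as a random element of the space $\mathcal P_2$ of laws with finite variance, under the quadratic Wasserstein distance $d_2$.

\begin{theorem}\label{t2}
Suppose that Assumptions 1--4 hold and $E\Omega=\infty$.

(a) Both $s_n$ and $1/s_n$ are $O_p(1)$. For every bounded Lipschitz function $f$ on $\mathcal P_2\times\mathbb R$,
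\[
Ef(\Psi_n,T_n)-Ef(\Psi_n,Z_n)\to0 .
\]

(b) The following are equivalent:
\begin{enumerate}
\item[(i)] $\ell$ is slowly varying;
\item[(ii)] $\max_iw_i^2/\sum_iw_i^2\to0$ in probability;
\item[(iii)] $d_2\{\Psi_n,\mathcal N(0,s_n^2)\}\to0$ in probability.
\end{enumerate}
They imply that $T_n/s_n\to\mathcal N(0,1)$ in distribution. If only one arm is heavy, they are also necessary for this convergence.
\end{theorem}

Part (a) says that $\Psi_n$ serves asymptotically as the conditional law of the error. It holds even when $T_n$ has no limit in distribution, and it contains no bias term. The kurtosis of $\Psi_n$ is bounded, so the rate $b_n$ cannot be improved for this estimator. Hence, under Assumptions 1--4, PSM is root-$n$ consistent if and only if $E\Omega<\infty$.

For power tails the limit is explicit. Suppose that for some $0<\gamma<1$, as $z\to\infty$,
\begin{equation}\label{rv}
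\frac{P(\Omega>uz)}{P(\Omega>z)}\to u^{-\gamma}\quad(u>0),\qquad
\frac{P(1/\pi_\omega>z)}{P(\Omega>z)}\to\rho_\omega\quad(\omega=0,1).
\end{equation}
Then $b_n$ is $n^{-\gamma/(1+\gamma)}$ times a slowly varying factor. Let $\chi_\omega$ be the measure on $(0,\infty)$ with $\chi_\omega(0,u]=\rho_\omega(1-\gamma)u^\gamma$. For each arm with $\rho_\omega>0$, let $u_{\omega1}<u_{\omega2}<\cdots$ be a Poisson process with intensity $u\,\chi_\omega(\de u)$, and let
\[
v_{\omega k}=M^{-1}\chi_\omega\{u:\ u_{\omega k}\text{ is one of the $M$ points of the process closest to }u\}.
\]
Take the two processes, and variables $\varepsilon_{\omega k}\sim\Pi_\omega$, all independent.

\begin{theorem}\label{t3}
Under Assumptions 1--4 and \eqref{rv},
\[
T_n\to Z=\sum_{\omega:\rho_\omega>0}\ \sum_{k\ge1}v_{\omega k}\varepsilon_{\omega k}\quad\text{in distribution}.
\]
The law of $Z$ is continuous. For some $C_1,C_2>0$ and all $z>0$,
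\[
P(|Z|>z)\le C_1\exp(-C_2z^{1+1/\gamma}).
\]
In particular, $Z$ is not normal.
\end{theorem}

Under such tails an inverse probability weighted mean converges at the same rate to a stable law of index $1+\gamma$, which has infinite variance (Ma and Wang, 2020). The difference arises because the matching weight of an extreme unit is limited by the number of units near it, however small its own score is.

\section{Resampling-based inference}

When a few weights dominate, the residuals attached to them do not average out, and their whole law must be estimated. We estimate it from other units with extreme scores, in the spirit of Conley and Taber (2011). For the remaining units we use differences between neighbors, as in Abadie and Imbens (2006). Let $m=m_n$ be any sequence of integers with $m\to\infty$ and $m/n\to0$. Hats on $\pi$, $\kappa$ and $\cI$ denote sample versions at $\wh\theta$.

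\begin{description}
\item[Step 1.] Put $\wh A=-\wh G'(\wh\beta)$. Compute $\wh H_i$ from \eqref{H} with $\omega=W_i$, using $\wh\beta$, $\wh y_\omega$ and $\wh\nu_\omega$ in place of their limits.
\item[Step 2.] Sort the units by fitted score. Let $\wh H_i^{\omega+}$ and $\wh H_i^{\omega-}$ be the residuals of the first unit of arm $\omega$ strictly after and strictly before $i$, or zero if there is none. With $\wh D_i=\wh H_i-\wh H_i^{W_i+}$, compute
\[
\wh V_\mu=\frac1n\sum_i(\wh H_i^{0+}+\wh H_i^{1+})(\wh H_i^{0-}+\wh H_i^{1-}),\qquad
\wh c=\frac1n\sum_i\frac{\wh\kappa_i(W_i-\wh\pi_{1,i})}{\wh\pi_{W_i,i}}X_i\wh D_i .
\]
\item[Step 3.] Let $\cE_\omega$ contain the $m$ units of arm $\omega$ with the smallest $\wh\pi_\omega$, and let $\cE=\cE_0\cup\cE_1$. Put
\[
\wh v=\max\Big\{0,\ \frac12\sum_{i\notin\cE}w_i^2\wh D_i^2+n(\wh V_\mu-\wh c^{\,\T}\wh\cI^{-1}\wh c\,)\Big\}.
\]
\item[Step 4.] Center the residuals within each $\cE_\omega$. For $i\in\cE_\omega$, draw $\varepsilon_i^*$ with replacement from the centered residuals of $\cE_\omega$. With an independent $\zeta^*\sim\mathcal N(0,1)$, form
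\[
T^*=\frac1{n\wh A}\Big(\sum_{i\in\cE}w_i\varepsilon_i^*+\wh v^{1/2}\zeta^*\Big).
\]
\end{description}
Let $q^*(\cdot)$ and $\wh s$ be the quantile function and standard deviation of $T^*$ given the data. The interval is $[\wh\beta-q^*(1-\alpha/2),\ \wh\beta-q^*(\alpha/2)]$.

\begin{theorem}\label{t4}
Suppose that Assumptions 1--4 hold, and that $\widetilde V_G>0$ if $E\Omega<\infty$.

(a) Both $\wh s/b_n$ and $b_n/\wh s$ are $O_p(1)$. For every $\eta>0$, the interval widened by $\eta\wh s$ at each end has asymptotic coverage at least $1-\alpha$.

(b) Without widening, the coverage tends to $1-\alpha$ if $\ell$ is slowly varying, or if \eqref{rv} holds, or if $\Pi_\omega$ is continuous for each heavy arm.

(c) If $\ell$ is slowly varying, then $(\wh\beta-\beta_0)/\wh s\to\mathcal N(0,1)$ in distribution.
\end{theorem}

The widening in (a) deals with atoms of the limit law. These can occur when overlap is so weak that finitely many residuals determine the estimate.

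\section{An example}

In the simulations of Wang et al.\ (2019), six independent standard exponential covariates enter a logistic score with a common slope $\vartheta\in\{0.5,0.75,1\}$. The control outcome is independent of the covariates, the treated survival time is stochastically decreasing in each of them, and censoring is independent. For independent log-concave variables, the conditional mean of a coordinatewise increasing function given their sum is increasing (Efron, 1965). So the curves in Assumption 3 are monotone in $s$, and that assumption holds. Only the control arm can be heavy, so Assumption 4 holds too.

The sum of the covariates is Gamma$(6,1)$, which gives $P(\Omega>z)\asymp z^{-1/\vartheta}(\log z)^5$. For $\vartheta=0.5$ and $0.75$, Theorem \ref{t1} applies. For $\vartheta=1$, their weak overlap design, $V_G=\infty$ and $\ell(z)\asymp(\log z)^6$ is slowly varying. The studentized estimator is then still normal, but the error has exact order $n^{-1/2}(\log n)^3$. For every $\vartheta>1$ the normal limit fails, and Theorem \ref{t3} applies with $\gamma=1/\vartheta$. The interval of Section 5 has asymptotically exact coverage in all of these cases.

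\section{Discussion and future studies}

A single function $\ell$ determines the rate of PSM and whether the normal approximation given the weights is valid. Several questions remain. With two heavy arms and $\ell$ not slowly varying, we have not excluded that non-normal conditional laws of $T_n/s_n$ average to a normal law by coincidence. The coverage in Theorem \ref{t4} is pointwise in the distribution, and we have not studied it numerically. We keep $M$ fixed and the score model correct. Links with unbounded $\kappa$, such as the probit with an unbounded index, are not covered.

\appendix
\section*{APPENDIX}

\section{Conventions and lemmas}

Assumptions 1--3 hold throughout. Constants $C$ do not depend on $n$, and ``whp'' means with probability tending to one. A \emph{record} consists of $X_i$, $W_i$ and both potential outcomes. We write $H_i=H_i(W_i)$.

Put $\theta_h=\theta_0+n^{-1/2}h$ and $\wh h=n^{1/2}(\wh\theta-\theta_0)$. Let $P_h$ be the law of the sample when treatment is assigned with probability $e(X^\T\theta_h)$ and the rest is unchanged, so that $P=P_0$. Let $\psi(x,w;\theta)=\kappa(x^\T\theta)\{w-e(x^\T\theta)\}x$. By standard likelihood theory (van der Vaart, 1998, Chapters 5--7), $P_h$ and $P$ are mutually contiguous, and
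\begin{equation}\label{lan}
\wh h=h+\cI^{-1}n^{-1/2}\sum_i\psi(X_i,W_i;\theta_h)+o_p(1),\qquad
\log\frac{\de P_h}{\de P}=h^\T\cI\wh h-\tfrac12h^\T\cI h+o_p(1).
\end{equation}
Let $F$ be the continuous distribution function of $X^\T\theta_0$. Put $S_i(\theta)=F(X_i^\T\theta)$, so that $S_i=S_i(\theta_0)$ is uniform on $(0,1)$. Let $\pi_{\omega,i}(\theta)$ be the model probability of arm $\omega$ for unit $i$. Since $\max_i|X_i|=o_p(n^{1/2})$ and $\kappa$ is bounded, uniformly over bounded $h$,
\begin{equation}\label{close}
\max_i\Big|\frac{\pi_{\omega,i}(\theta_h)}{\pi_{\omega,i}(\theta_0)}-1\Big|=o_p(1),\qquad \max_i|S_i(\theta_h)-S_i|=o_p(1).
\end{equation}

Under $P_h$ we always match on $\theta_h$, and there are almost surely no ties. Let $\cG=\sigma(X_i^\T\theta_h,W_i:i\le n)$, and write $E_i$ for the expectation of a function of record $i$ given $\cG$. Given $\cG$ the records are independent. The covariates and potential outcomes of unit $i$ then follow their conditional law given $X^\T\theta_h$, whatever the value of $W_i$.

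Each power of $H(\omega)$ has the form $N^{(\omega)}(\tau)\phi_1(U^{(\omega)})+\phi_2\{\min(U^{(\omega)},\tau)\}$, with $\phi_1$ and $\phi_2$ of bounded variation. By Assumption 3 and integration by parts, the conditional moments of $H(\omega)$ therefore have bounded variation in the score, uniformly in $\theta$ near $\theta_0$.

\subsection{Matching weights}

Fix $h$ and an arm $\omega$, and work under $P_h$. Sort the values $\pi_{\omega,i}(\theta_h)$ as $p_1<\dots<p_n$. Call the units of arm $\omega$ \emph{donors}, and let $w_{(k)}$ be the weight of the $k$th donor in this order. Cut the list after each donor, and let $g_k$ be the length of the $k$th block. The last block contains no donor.

A non-donor in block $k$ has its matches among donors $k-M,\dots,k+M-1$, and one of them is donor $k-1$ or $k$. Omitting terms that do not exist, we get
\begin{equation}\label{wg}
w_{(k)}\le\sum_{|j-k|\le M}g_j,\qquad g_k\le M\{w_{(k-1)}+w_{(k)}\}.
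\end{equation}
Let $f$ have total variation $\mathrm{TV}(f)$, and let $\mathcal K$ be any set of blocks. Then
\begin{equation}\label{bias}
\sum_{k\in\mathcal K}\ \sum_{i\in\text{block }k}\max_j|f(p_j)-f(p_i)|\le C\,\mathrm{TV}(f)\max_{k\in\mathcal K}g_k ,
\end{equation}
where $j$ ranges over donors $k-M,\dots,k+M$. This holds because each point is covered by at most $2M+2$ of the score intervals involved.

\begin{lemma}\label{gap}
Let $\ell_\omega(z)=E\min(z,1/\pi_\omega)$. Let $a>0$ depend on $n$ and satisfy $n\ell_\omega(a)\le a^2$; the choice $a=a_n$ is allowed. For every sequence $K_n\to\infty$, under $P_h$:
\begin{enumerate}
\item[(a)] $\sum_kg_k^2=O_p(a^2)$ and $\max_{k>K_n}g_k=o_p(a)$.
\item[(b)] For fixed $\delta>0$, the blocks that start at a score above $\delta$ have $\sum g_k^2=O_p(n)$.
\item[(c)] If $\ell$ is slowly varying, $\max_kg_k=o_p(a_n)$. If $E\Omega<\infty$, $\sum_kg_k^2I(g_k>K_n)=o_p(n)$.
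\item[(d)] Under \eqref{rv}, $\sum_{k>K_n}g_k^2=o_p(a_n^2)$.
\end{enumerate}
\end{lemma}

By \eqref{wg}, (a), (c) and (d) also hold for the weights.

\begin{proof}
Condition on the covariates, on the event that the ratios in \eqref{close} lie in $[1/2,2]$. Let $L_j$ be the number of positions from $j$ to the end of its block, inclusive, and put $L_{n+1}=0$. The scores increase, so $P(L_j>r\mid X)\le(1-p_j)^r$. Hence
\begin{equation}\label{geo}
E(L_j\mid X)\le1/p_j,\qquad E\{L_jI(L_j>z)\mid X\}\le 2/(zp_j^2).
\end{equation}
On a block, or a final segment of a block, of length $g$, we have $\sum L_j\ge g^2/2$. If $g>2z$, we also have $\sum L_jI(L_j>z)\ge g^2/4$. This and \eqref{geo} prove (b).

For $\lambda\ge1$ let $n_\lambda=\#\{j:p_j\le\lambda/a\}$. The variables $n_\lambda$ and $\sum_{j>n_\lambda}1/p_j$ are bounded by variables with means at most $2\lambda a$ and $2n\ell_\omega(a/\lambda)\le2a^2$, respectively. The number of donors among the first $n_\lambda$ units has conditional mean at most $\lambda n_\lambda/a$, so it is $O_p(1)$. Now
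\[
\sum_jL_j\le n_1(n_1+L_{n_1+1})+\sum_{j>n_1}L_j=O_p(a^2),
\]
which is the first claim of (a). If $L_j>2\eta a$ for some $j>n_\lambda$, then $\sum_{j>n_\lambda}L_jI(L_j>\eta a)\ge\eta^2a^2$. By \eqref{geo} and Markov's inequality,
\begin{equation}\label{far}
\limsup_nP_h\Big(\max_{j>n_\lambda}L_j>2\eta a\Big)\le\frac4{\lambda\eta^3}.
\end{equation}
Whp all blocks with $k>K_n$ start after position $n_\lambda$. Letting $\lambda\to\infty$ completes (a). Under \eqref{rv}, $\ell$ is regularly varying with index $1-\gamma$, so $n\ell(a_n/\lambda)/a_n^2\to\lambda^{\gamma-1}$. The bound on $\sum_{j>n_\lambda}1/p_j$ then gives (d).

Since $\ell(2z)-\ell(z)\le zP(\Omega>z)\le2\{\ell(z)-\ell(z/2)\}$,
\begin{equation}\label{sv}
\ell\text{ is slowly varying}\iff zP(\Omega>z)/\ell(z)\to0 .
\end{equation}
In that case, with $a=a_n$, we have $n_\lambda=o_p(a_n)$ for each $\lambda$. Also $\max_kg_k\le n_\lambda+\max_{j>n_\lambda}L_j$, so \eqref{far} gives the first claim of (c).

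If $E\Omega<\infty$, the positions $j\le n_1$ contribute at most $n_1\max_kg_k=o_p(n)$ to $\sum_jL_jI(L_j>K_n/2)$. The others contribute a term with conditional mean at most $\sum_jp_j^{-1}\min\{1,4/(K_np_j)\}$. This is $o_p(n)$ by dominated convergence.
\end{proof}

\subsection{The fitted score}

The matches change when $\theta$ moves by order $1/n$, so results for fixed $h$ do not pass to $\wh\theta$ by continuity. We use instead that $\wh\theta$ remains smoothly distributed when the records outside a small range of scores are held fixed.

Call an open set $\cU\subset(0,1)$ \emph{rich} if $E\{X_iX_i^\T I(S_i\in\cU)\}$ is nonsingular. Let $\cD_\cU$ be the sample with every record having $S_i\in\cU$ erased. Let $\xi$ be independent of the data, with a continuous density supported in the unit ball of $\mathbb R^d$. The next proof combines the splitting used by Bally and Caramellino (2016) with the stratification method of Davydov et al.\ (1998).

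\begin{lemma}\label{smooth}
If $\cU$ is rich, there are an invertible matrix $B$ and a constant $C$ such that, under $P$ and for $0<\eta\le1$,
\[
\limsup_n d_{\rm TV}\{(\cD_\cU,\wh h),\ (\cD_\cU,\wh h+\eta B\xi)\}\le C\eta .
\]
\end{lemma}

\begin{proof}
Write $x=(z,v)$ with $z$ the first coordinate, and let $f(z\mid v)$ be its conditional density. For a compact interval $J$ with distinct rational ends and an integer $r\ge1$, consider the $v$ with $|v|\le r$ such that $f(z\mid v)\ge1/r$ and $F(x^\T\theta_0)\in\cU$ for all $z\in J$. Call the product of $J$ with this set a \emph{piece}. By lower semicontinuity, almost every $x$ with $F(x^\T\theta_0)\in\cU$ lies in pieces with arbitrarily short $J$.

Let $q_J(\zeta)=\min J+|J|\Phi(\zeta)$, which is uniform on $J$ when $\zeta$ is standard normal. Put
\[
\Gamma(J,v,w)=E\big[\partial_z\psi\{(q_J(\zeta),v),w;\theta_0\}\,q_J'(\zeta)\big].
\]
Suppose that $u^\T\Gamma=0$ on every piece, for both $w$ and almost every $v$. Shrinking $J$ gives $u^\T\partial_z\psi=0$ for both $w$ and almost every $x$ with $F(x^\T\theta_0)\in\cU$. The average of $\partial_z\psi$ over $w$, with weights $\pi_w$, is $-\theta_{0,1}\kappa e'x$. Richness therefore forces $u=0$. It follows that there are finitely many pieces on which no $u\ne0$ satisfies $u^\T\Gamma=0$ almost everywhere.

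On these pieces $f$ and $\pi_w$ are bounded below. So the sample can be generated by marking each unit independently with a small probability, in such a way that the following holds. A marked unit has a label $(J_i,V_i,W_i)$ from one of the pieces, and first coordinate $q_{J_i}(\zeta_i)$, where $\zeta_i$ is standard normal and independent of the label. The vectors $\Gamma_i=\Gamma(J_i,V_i,W_i)$ are bounded, and $B_0=E\{\Gamma_i\Gamma_i^\T I(i\text{ is marked})\}$ is invertible.

For $|y|\le1$, replace each $\zeta_i$ by $\zeta_i+n^{-1/2}\Gamma_i^\T y$. Let $\wh h(y)$ be the normalized root of the new likelihood equation near $\theta_0$. The replacement leaves $\cD_\cU$ unchanged. Given the labels, it shifts a standard Gaussian vector by a vector of length at most $C|y|$. Hence
\[
d_{\rm TV}\{(\cD_\cU,\wh h),\ (\cD_\cU,\wh h(\eta\xi))\}\le C\eta+o(1).
\]
Consider the perturbed score $n^{-1/2}\sum_i\psi$ at $\theta_h$. By the law of large numbers, its derivatives in $h$ and in $y$ converge in probability to $-\cI$ and $B_0$, uniformly over bounded $h$ and $|y|\le1$. By the implicit function theorem, $\wh h(y)$ exists whp and
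\[
\sup_{|y|\le1}\|\nabla\wh h(y)-B\|=o_p(1),\qquad B=\cI^{-1}B_0 .
\]
So whp $y\mapsto\wh h(y)$ is injective, with Jacobian uniformly close to $\det B$. By the change of variables formula and Scheff\'e's lemma, the laws of $\wh h(\eta\xi)$ and $\wh h+\eta B\xi$ given the data are at total variation distance $o_p(1)$.
\end{proof}

Let $\varphi_\eta$ be the density of $\eta B\xi$. Let $\mathcal B_n(h)$ be events determined by $(\cD_\cU,h)$, and let $\xi'$ be any vector with $|\xi'|\le1$ that is independent of the data and of $\xi$. Lemma \ref{smooth} and Fatou's lemma give, for every $r$,
\begin{multline}\label{star}
\limsup_nP\{\mathcal B_n(\wh h+\xi')\}\le C\eta+\limsup_nP(|\wh h|>r)\\
+\|\varphi_\eta\|_\infty\int_{|h|\le r+1+\|B\|}\limsup_nP\{\mathcal B_n(h)\}\,\de h .
\end{multline}

Call a term $r_i(\theta)$ \emph{local} if it depends only on $\theta$ and on the records met by moving from unit $i$, in both directions along the list sorted by $X^\T\theta$, until $M$ units of each arm have been passed. Weights, matches and the neighbors of Step 2 are local.

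\begin{lemma}\label{transfer}
(a) Let $r_i(\theta)$ be local terms with values in a normed space. Suppose that, for each $h$ and each finite union of intervals $\cA\subset[0,1]$, the sum of $r_i(\theta_h)$ over $\{i:S_i(\theta_h)\in\cA\}$ converges in $P_h$-probability to a constant $\varrho(\cA)$. Then $\sum_ir_i(\wh\theta)\to\varrho([0,1])$ in $P$-probability. Bounds of the form $O_p(\cdot)$ transfer in the same way.

(b) Let $\delta_n\to0$, and let $\cT_n$ be the sample with the records having $S_i\in[\delta_n,1-\delta_n]$ erased. Under $\widetilde P$, draw $h\sim\mathcal N(0,\cI^{-1})$ and then a sample from $P_h$. The law of $(\cT_n,\wh h)$ under $P$ and the law of $(\cT_n,h)$ under $\widetilde P$ are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}
Choose linearly independent points $x_1,\dots,x_d$ in the support of $X$ with $F(x_j^\T\theta_0)\in(0,1)$. Let $\cU_\delta$ be the open $\delta$-neighborhood of these $d$ numbers. It is rich for every small $\delta$. Since $S_i$ has no atoms, the complement $\cU'$ of the closure of $\cU_{\delta_0}$ is also rich for some small $\delta_0$.

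Fix $\delta<\delta_0/3$. Whp every subinterval of $(0,1)$ of length $\delta/4$ contains the values $S_j$ of $M$ units from each arm. By \eqref{close}, the following then holds whp, simultaneously for all $h$ in a bounded set:
\begin{quote}
$(*)$ A sum of local terms over $\{S_i(\theta_h)\notin\cU_{2\delta}\}$ can be computed from $(\cD_{\cU_\delta},h)$. The sum over $\{S_i(\theta_h)\in\cU_{2\delta}\}$ involves only records with $S_j\in\cU_{3\delta}$, and so can be computed from $(\cD_{\cU'},h)$.
\end{quote}
Apply \eqref{star} to each of the two sums, with $\xi'=0$. The integral vanishes by contiguity. Letting $\eta\to0$ and $r\to\infty$ proves (a). For $O_p$ bounds, multiply the terms by an arbitrary sequence tending to zero.

For (b), $\cT_n$ is a function of $\cD_{\cU_\delta}$ for large $n$. The records in $\cT_n$ contribute $o_p(1)$ to the normalized score. Given $\cT_n$, the other scores are independent and centered. So the conditional law of $\wh h$ converges weakly, in probability, to $\mathcal N(0,\cI^{-1})$. After adding $\eta B\xi$, the convergence holds in total variation. By Lemma \ref{smooth} with $\eta\to0$, $(\cT_n,\wh h)$ is asymptotically equivalent in total variation to $\cT_n$ paired with an independent $\mathcal N(0,\cI^{-1})$ vector. Finally, the squared Hellinger distance between the laws of $\cT_n$ under $P$ and $P_h$ is at most $C|h|^2E\{|X_i|^2I(S_i\notin[\delta_n,1-\delta_n])\}$, which tends to zero.
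\end{proof}

\subsection{Linearization and weighted averages}

\begin{lemma}\label{lin}
Under $P$, $\|\wh y_\omega-y_\omega\|_\infty+\|\wh\nu_\omega-\nu_\omega\|_\infty=O_p(b_n)$, and
\[
A(\wh\beta-\beta_0)=\frac1n\sum_iw_iH_i+o_p(b_n)=O_p(b_n).
\]
\end{lemma}

\begin{proof}
For functions on $[0,\tau]$ put $\|z\|_{\rm BV}=\|z\|_\infty+\mathrm{TV}(z)$. For $0<\rho\le1$ define the norm
\[
\|z\|_\rho=\inf_{z'}\{\|z-z'\|_\infty+\rho\|z'\|_{\rm BV}\}.
\]
Note that $\|z\|_\infty\le\|z\|_1$. For independent at-risk processes $Y_j$ and constants $v_j$, we claim that
\begin{equation}\label{max}
E\Big\|\sum_jv_j(Y_j-EY_j)\Big\|_\rho\le C\rho^{1/3}\Big(\sum_jv_j^2\Big)^{1/2},
\end{equation}
and likewise for counting processes.

To see this, take $\sum v_j^2=1$ and symmetrize. Given the observed times, the process runs through partial sums of the signed $v_j$, ordered by time. Cut this sequence into at most $2K+1$ consecutive groups, each a singleton or with $\sum v_j^2\le1/K$. Let $z'$ count only completed groups. Then $E\|z'\|_{\rm BV}\le CK^{1/2}$. The inequalities of Doob and Khinchin give $E\|z-z'\|_\infty^4\le C/K$. Choosing $K=\lceil\rho^{-4/3}\rceil$ proves \eqref{max}.

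Now write
\[
n(\wh y_\omega-y_\omega)=\sum_i(Y_i^{(\omega)}-y_\omega)+\sum_{i:W_i\ne\omega}\Big(\frac1M\sum_{j\in\mathcal J_i}Y_j^{(\omega)}-Y_i^{(\omega)}\Big).
\]
The first sum is controlled by \eqref{max}, since $n^{1/2}=O(a_n)$. The second has local terms. Under $P_h$, any $\cG$-measurable partial sum of it equals its conditional mean plus $\sum_jv_j(Y_j^{(\omega)}-E_jY_j^{(\omega)})$, with $|v_j|\le w_j$. By \eqref{max} and Lemma \ref{gap}(a), the latter has $\|\cdot\|_\rho$ norm $O_p(\rho^{1/3}a_n)$.

By \eqref{bias}, the conditional mean has supremum norm $O_p(a_n)$. Take $K_n=\lceil b_n^{-1/2}\rceil$. The first $K_n$ blocks contribute to that mean a function with BV norm $O_p(K_na_n)$. The others contribute a function with supremum norm $o_p(a_n)$. Lemma \ref{transfer}(a) now gives
\[
\|\wh y_\omega-y_\omega\|_\infty=O_p(b_n),\qquad \|\wh y_\omega-y_\omega\|_{b_n}=o_p(b_n).
\]
The same argument applies to $\wh\nu_\omega$.

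At $\beta=\beta_0$,
\[
\wh G-G=\sum_\omega\int(\omega-Q)\,\de(\wh\nu_\omega-\nu_\omega)-\int(\wh Q-Q)\,\de\nu-\int(\wh Q-Q)\,\de(\wh\nu-\nu).
\]
Uniformly in $t$, $\wh Q-Q=\sum_\omega\phi_\omega(\wh y_\omega-y_\omega)+O_p(b_n^2)$, where
\[
\phi_\omega=\frac{(\omega-Q)\exp(\beta_0\omega)}{y_0+\exp(\beta_0)y_1}
\]
has bounded variation. The first two terms of $\wh G-G$ therefore equal $n^{-1}\sum w_iH_i+O_p(b_n^2)$, and they are $O_p(b_n)$.

For the third term, integration by parts gives $|\int z\,\de g|\le C\|z\|_\rho(\|g\|_{\rm BV}+\|g\|_\infty/\rho)$. Apply this with $z=\wh y_\omega-y_\omega$, $g=\int_{[0,\cdot]}\phi_\omega\,\de(\wh\nu-\nu)$ and $\rho=b_n$. The third term is thus $o_p(b_n)$. Finally, $\wh G$ is decreasing, and $\wh G$ and $\wh G'$ converge locally uniformly in probability to $G$ and $G'$. The mean value theorem completes the proof.
\end{proof}

\begin{lemma}\label{lln}
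(a) For each square integrable function $\phi$ of the covariates and potential outcomes, $E(\phi\mid X^\T\theta)\to E(\phi\mid X^\T\theta_0)$ in $L^2$ as $\theta\to\theta_0$.

(b) Let $E\Omega<\infty$, and let $\phi=\phi(X^\T\theta_0)$ be square integrable. Suppose that $n^{-1}\sum_i\{\phi_{ni}-\phi(X_i^\T\theta_0)\}^2=o_p(1)$ under $P_h$. Then $n^{-1}\sum_{W_i=\omega}w_i\phi_{ni}\to E\phi$ in $P_h$-probability. If the $\phi_{ni}$ are also uniformly bounded, then $n^{-1}\sum_{W_i=\omega}w_i^2\phi_{ni}\to E\{\phi\lambda_M(\pi_\omega)\}$.
\end{lemma}

\begin{proof}
For (a) it suffices to take $\phi$ bounded. Integrating first over the first coordinate of $X$ shows that the signed measure $E\{\phi\,I(X^\T\theta\in\de s)\}$ has a density $f_\theta^\phi$. It is continuous at $\theta_0$ as an element of $L^1$, because shifts and dilations are continuous on $L^1$. Hence, for bounded $\phi'$,
\[
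E\{\phi'E(\phi\mid X^\T\theta)\}=\int f_\theta^\phi f_\theta^{\phi'}/f_\theta^1
\]
is continuous at $\theta_0$. Taking $\phi'=\phi$ and $\phi'=E(\phi\mid X^\T\theta_0)$ gives (a).

For (b), Lemma \ref{gap}(c) says that the $w_i^2$ are uniformly integrable over the sample. So we may truncate the weights and replace $\phi_{ni}$ by a bounded continuous function of $\pi_{\omega,i}(\theta_h)$. The density $f_n$ of this score converges in $L^1$ to the density $f$ of $\pi_\omega$. Thus, for each $u$,
\[
n\int_{|p'-p|\le u/n}|f_n(p')-f(p)|\,\de p'\to0\quad\text{in }L^1(\de p).
\]
Consequently, seen from a typical donor at $p$ and magnified by $n$, the other donors and the non-donors converge to independent Poisson processes with intensities $pf(p)$ and $(1-p)f(p)$. The limits around two distinct donors are independent.

A donor is matched to the non-donors in an interval whose length is half the distance between its $M$th donor neighbors on the two sides. So $k_i$ converges to a Poisson variable whose mean is $(1-p)/(2p)$ times a Gamma$(2M,1)$ variable. The limit $w$ of $w_i$ then satisfies $pEw=1$ and $pEw^2=\lambda_M(p)$, the constants found by Abadie and Imbens (2016). By the asymptotic independence, the truncated averages converge in mean square. Removing the truncation proves (b).
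\end{proof}

\section{Proof for Theorem \ref{t1}}

The rate is in Lemma \ref{lin}. Let $E\Omega<\infty$, and put $R(h)=n^{-1/2}\sum_iw_i(\theta_h)H_i$. We must show that $R(\wh h)\to\mathcal N(0,\widetilde V_G)$.

\emph{Fixed $h$.} This step follows Abadie and Imbens (2016). Under $P_h$, \eqref{bias} and Lemma \ref{gap}(c) give
\[
R(h)=n^{-1/2}\sum_iE_i\{H_i(0)+H_i(1)\}+n^{-1/2}\sum_iw_i(H_i-E_iH_i)+o_p(1).
\]
Split the score in \eqref{lan} likewise into its mean given $\cG$ and a remainder. The two $\cG$-measurable parts are uncorrelated sums of i.i.d.\ centered terms. Given $\cG$, the two remainders are sums of independent centered terms. Lindeberg's condition holds in both cases, because $H_i$ is bounded, $E|X|^2<\infty$, and the $w_i^2$ are uniformly integrable.

By Lemma \ref{lln}, the variances and conditional covariances converge. In particular, the conditional covariance of the two remainders is
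\[
n^{-1}\sum_iw_i\,\kappa(X_i^\T\theta_h)\{W_i-e(X_i^\T\theta_h)\}\,\cov(X_i,H_i\mid\cG)\to c .
\]
So $R(h)$ and the score are jointly normal in the limit, with variances $V_G$ and $\cI$ and covariance $c$. By \eqref{lan},
\[
(R(h),\wh h)\to(Z_0+c^\T(h^*-h),\ h^*),
\]
where $Z_0\sim\mathcal N(0,\widetilde V_G)$ is independent of $h^*\sim\mathcal N(h,\cI^{-1})$. The likelihood ratio is asymptotically a function of $\wh h$. By Le Cam's third lemma, the same limit holds under $P$ with $h^*\sim\mathcal N(0,\cI^{-1})$.

It follows that, for bounded continuous $f$ and any invertible $B$,
\begin{equation}\label{jit}
Ef\{R(\wh h+\eta B\xi)\}=\int E[f\{R(h)\}\varphi_\eta(h-\wh h)]\,\de h\to Ef(Z_0-\eta c^\T B\xi).
\end{equation}
Here dominated convergence applies on bounded sets of $h$, and the rest of the integral is small because $\wh h$ is tight.

\emph{Removing the perturbation.} Let $\bar H_i=H_i(0)+H_i(1)$, and define the local terms $r_i=M^{-1}\sum_{j\in\mathcal J_i}H_j-H_i(1-W_i)$. Then
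\begin{equation}\label{split}
\sum_iw_iH_i=\sum_ir_i+\sum_i\bar H_i .
\end{equation}
Put
\[
R_\delta(h)=n^{-1/2}\sum_{i:S_i(\theta_h)\in\cU_{2\delta}}r_i(\theta_h)
+n^{-1/2}\sum_i\big[\bar H_iI(S_i\in\cU_\delta)-E\{\bar H_iI(S_i\in\cU_\delta)\}\big].
\]
The second sum does not involve $h$ and has variance $O(\delta)$. Under $P_h$, the first has conditional mean $o_p(1)$ by \eqref{bias}. Whp its conditional variance is at most $Cn^{-1}\sum_jw_j^2I(S_j\in\cU_{3\delta})$. By uniform integrability, the first sum tends to zero in probability as $n\to\infty$ and then $\delta\to0$. By contiguity this also holds under $P$.

Now use $(*)$ and \eqref{star} with the fixed set $\cU'$. They show that $R_\delta(\wh h+\xi')$ tends to zero in the same iterated limit, uniformly over the law of $\xi'$.

By $(*)$, $R(h)-R_\delta(h)$ can be computed whp from $(\cD_{\cU_\delta},h)$. Apply Lemma \ref{smooth} with $\cU_\delta$, and take $\eta$ so small that $\eta\|B\|\le1$. For bounded Lipschitz $f$, \eqref{jit} gives
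\[
\limsup_n\big|Ef\{R(\wh h)\}-Ef(Z_0-\eta c^\T B\xi)\big|\le C_\delta\eta+\epsilon(\delta),
\]
where $\epsilon(\delta)\to0$ does not depend on $\eta$. Let $\eta\to0$ and then $\delta\to0$. \qed

\section{Proof for Theorem \ref{t2}}

\emph{Reduction to fixed $h$.} The last sum in \eqref{split} is $O_p(n^{1/2})=o_p(a_n)$. Fix $\delta>0$. Under $P_h$, the units with $S_i(\theta_h)\in[\delta,1-\delta]$ contribute $O_p(n)$ to $\sum w_i^2$ and $O_p(n^{1/2})$ to $\sum r_i$. This follows from Lemma \ref{gap}(b), \eqref{wg} and \eqref{bias}. By Lemma \ref{transfer}(a), the same bounds hold at $\wh\theta$ under $P$.

As in $(*)$, the contributions of the other units can be computed whp from the coefficient vector and the records with $S_i\notin[2\delta,1-2\delta]$. Since $a_n^2/n\to\infty$, we can let $\delta\to0$ so slowly that the first group remains negligible under both $P$ and $\widetilde P$. Then $T_n$, $\Psi_n$, $\max w_i/a_n$ and $\sum w_i^2/a_n^2$ are, up to $o_p(1)$, functions of $(\cT_n,\wh h)$. By Lemmas \ref{transfer}(b) and \ref{lin}, it suffices to argue under $P_h$ for each fixed $h$, with $T_n$ replaced by $a_n^{-1}\sum w_iH_i$.

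\emph{Size of the weights.} Lemma \ref{gap}(a) gives $\sum w_i^2=O_p(a_n^2)$. For a light arm it applies with $a^2=nE(1/\pi_\omega)$. So that arm contributes $O_p(n)$ to $\sum w_i^2$ and is negligible throughout.

For the lower bound, choose $\omega$ with $\ell_\omega(a_n)\ge\ell(a_n)/2$. This arm is heavy when $n$ is large. Let $f(p)=\min(a_n,1/p)$. By \eqref{close} and Chebyshev's inequality, $\sum_{j=1}^nf(p_j)\ge a_n^2/5$ whp. The sum of $f(p_j)^2$ over donors has conditional mean at most $\sum_jf(p_j)=O_p(a_n^2)$. By \eqref{bias}, \eqref{wg} and the Cauchy--Schwarz inequality, whp
\[
\frac{a_n^2}5\le\sum_{\text{donors}}w_jf(p_j)+Ca_n\max_kg_k\le O_p(a_n)\Big(\sum_{\text{donors}}w_j^2\Big)^{1/2}.
\]
Hence $s_n$ and $1/s_n$ are $O_p(1)$.

\emph{Part (a).} The conditional mean of $\sum w_iH_i$ given $\cG$ is $\sum_iE_i\bar H_i=O_p(n^{1/2})$ plus one matching discrepancy for each arm. Consider a heavy arm and a fixed $K$. The units in the first $K$ blocks, and their matches, have indices $s$ with $s\to(-1)^\omega\infty$ in probability. Also $|s|\,|\theta_h-\theta_0|=o_p(1)$ uniformly over the sample. By Assumption 4, these blocks contribute $K\max_kg_k\cdot o_p(1)=o_p(a_n)$. This remains true for some $K_n\to\infty$. The later blocks contribute $o_p(a_n)$ by \eqref{bias} and Lemma \ref{gap}(a). So the conditional mean is $o_p(a_n)$.

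Let $\Pi_{ni}$ be the law of $H_i-E_iH_i$ given $\cG$. Couple the independent centered summands one at a time, as in Bickel and Freedman (1981). The squared $d_2$ distance between $\Psi_n$ and the conditional law of $a_n^{-1}\sum w_i(H_i-E_iH_i)$ is then at most
\begin{equation}\label{couple}
a_n^{-2}\sum_iw_i^2\,d_2^2(\Pi_{ni},\Pi_{W_i}).
\end{equation}
For a heavy arm, consider the donors whose $S_i(\theta_h)$ is within $\delta$ of the end of $[0,1]$ at which $\pi_\omega$ vanishes. By Assumption 4 their distances in \eqref{couple} are uniformly small whp when $\delta$ is small. The remaining donors have $\sum w_i^2=O_p(n)$ by Lemma \ref{gap}(b). So \eqref{couple} is $o_p(1)$. Since $\Psi_n$ is $\cG$-measurable, part (a) follows.

\emph{Part (b).} Lemma \ref{gap}(c) and the lower bound above show that (i) implies (ii).

Suppose that (i) fails. By \eqref{sv}, $zP(\Omega>z)\ge\ell(z)/C$ along a sequence $z\to\infty$. Concavity of $\ell$ gives $a_{n+1}\le2a_n$, so $nP(\Omega>a_n)\ge a_n/C$ along a subsequence of $n$. Along it, for one of the arms, whp at least $a_n/C$ units have $p_j\le4/a_n$. The proof of Lemma \ref{gap} shows that only $O_p(1)$ of them are donors. So $\max_kg_k/a_n$ is bounded away from zero in probability. By \eqref{wg}, (ii) fails.

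Lindeberg's theorem shows that (ii) implies (iii). Conversely, take deterministic normalized weights with bounded sum of squares, whose largest entry in a heavy arm tends to $v>0$. Every limit of the corresponding laws has $v\varepsilon$ as an independent summand, where $\varepsilon\sim\Pi_\omega$ is bounded and nondegenerate. By Cram\'er's theorem, every independent summand of a normal variable is normal or constant. So the limit is not normal, and (iii) implies (ii).

By (a), $T_n/s_n$ and $Z_n/s_n$ have the same limits in distribution. Thus (iii) gives $T_n/s_n\to\mathcal N(0,1)$.

Finally, suppose that only arm $\omega$ is heavy and that $Z_n/s_n\to\mathcal N(0,1)$. Write $Z_n/s_n=\sum_{W_i=\omega}v_i\varepsilon_i$ with $v_i\ge0$. These variables are uniformly sub-Gaussian, so their moments converge. Since $\Pi_\omega$ is bounded and nondegenerate, there is a smallest $r\ge3$ for which its cumulant $c_r$ is nonzero. The $r$th moment of $Z_n/s_n$ equals the standard normal moment plus $c_rE\sum v_i^r$. Hence $E\sum v_i^r\to0$, which gives (ii). \qed

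\section{Proof for Theorem \ref{t3}}

We again work under $P_h$. If $\rho_\omega=0$, then $\ell_\omega=o(\ell)$. Lemma \ref{gap}(a) with $a^2=n\ell_\omega(a_n)$ shows that this arm is negligible.

Let $\rho_\omega>0$. By Karamata's theorem, $\ell(z)\sim zP(\Omega>z)/(1-\gamma)$, so $nP(\Omega>a_n)\sim(1-\gamma)a_n$. With \eqref{close} this gives
\[
a_n^{-1}\#\{j:a_np_j\le u\}\to\chi_\omega(0,u]
\]
in probability, locally uniformly in $u$. Given the covariates, unit $j$ is a donor with probability $p_j$, independently of the others. So the points $a_np_j$ of the donors converge to a Poisson process with intensity $u\,\chi_\omega(\de u)$, independently for the two arms. Hence $w_{(k)}/a_n\to v_{\omega k}$, jointly for finitely many $k$.

By Lemma \ref{gap}(a) and (d), the convergence holds in the space of square summable sequences. Therefore $\Psi_n$ converges in distribution to the law of $Z$ given the Poisson points, and Theorem \ref{t2}(a) gives $T_n\to Z$.

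By L\'evy's theorem, a convergent series of independent variables has a continuous law if the product of their largest atoms is zero. All $v_{\omega k}$ are positive and $\Pi_\omega$ is nondegenerate. So the conditional law of $Z$ is almost surely continuous.

It remains to bound the tails, and we may consider one arm. Change variables so that the Poisson process has unit rate. Then $\chi_\omega$ has density proportional to $x^{\upsilon-1}$, where $\upsilon=\gamma/(1+\gamma)<1/2$. For $t\ge1$ put $x_0=(t/\delta)^{1+\gamma}$, so that $tx_0^{\upsilon-1}=\delta$. Here $\delta$ is a small constant.

Split each weight according to the parts of its defining set below and above $x_0$. The lower parts sum to $Cx_0^\upsilon$, so they contribute at most $Cx_0$ to $t|Z|$. Let $x_1<x_2<\cdots$ be the Poisson points above $x_0$. Put $e_j=x_j-x_{j-1}$ and $t_j=tx_{j-1}^{\upsilon-1}\le\delta$. Each upper part is at most the mass of $2M$ of these gaps, and each gap is used at most $2M$ times. A bounded centered variable has cumulant generating function at most $C\min(|u|,u^2)$. So the upper parts contribute $Z''$ with
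\[
E\{\exp(\pm tZ'')\mid\text{points}\}\le\exp\Big(C\sum_j\phi_j\Big),\qquad \phi_j=\min(t_je_j,\ t_j^2e_j^2).
\]
Given the past, $e_j$ is standard exponential. For small $\delta$ this gives $E\{\exp(2C\phi_j)\mid\text{past}\}\le\exp(C't_j^2)$. Hence $E\exp(2C\sum\phi_j-C'\sum t_j^2)\le1$. By the Cauchy--Schwarz inequality and Campbell's formula,
\[
\log E\exp(\pm tZ'')\le\tfrac12\log E\exp\Big(C'\sum_jt_j^2\Big)\le C+Ct^2\int_{x_0}^\infty x^{2\upsilon-2}\,\de x\le Cx_0 .
\]
Thus $\log E\exp(\pm tZ)\le Ct^{1+\gamma}$ for $t\ge1$, and Chernoff's inequality gives the stated bound. Since $1+1/\gamma>2$ and $Z$ is not constant, $Z$ is not normal. \qed

\section{Proof for Theorem \ref{t4}}

Let $\Psi_n^*$ be the law of $\wh AT^*/b_n$ given the data. When $E\Omega<\infty$, set $\Psi_n=\mathcal N(0,\widetilde V_G/E\Omega)$. We first show that
\begin{equation}\label{boot}
d_2(\Psi_n^*,\Psi_n)=o_p(1).
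\end{equation}
Lemma \ref{lin} and integration by parts give $\wh A\to A$ and $\max_i|\wh H_i-H_i|\to0$ in probability. Also $\wh\cI\to\cI$. By Lemmas \ref{gap} and \ref{transfer}(a), $\sum w_i^2=O_p(a_n^2)$. By \eqref{close}, $n^{-1}\sum|X_i|/\wh\pi_{W_i,i}=O_p(1)$. So $\wh V_\mu$ and $\wh c$ are $O_p(1)$, and we may replace $\wh H_i$ by $H_i$ throughout. Write $D_i$ for the resulting differences.

\emph{The case $E\Omega<\infty$.} Lemma \ref{gap}(c), carried to $\wh\theta$ by Lemma \ref{transfer}(a), gives $\sum_{i\in\cE}w_i^2=o_p(n)$. It therefore suffices to show that $(2n)^{-1}\sum_iw_i^2D_i^2$, $\wh V_\mu$ and $\wh c$ converge to $\sum_\omega E\{\sigma_\omega^2\lambda_M(\pi_\omega)\}$, $E\{(\mu_0+\mu_1)^2\}$ and $c$. All three are sums of local terms. By Lemma \ref{transfer}(a), we may work under $P_h$ with the sums restricted to $\{S_i(\theta_h)\in\cA\}$.

In the first sum, terms that are not adjacent within an arm are independent given $\cG$. Its conditional variance is therefore at most $Cn^{-2}\sum w_i^4=o_p(1)$. By bounded variation, its conditional mean differs from $n^{-1}\sum w_i^2\var(H_i\mid\cG)$ by at most $C\max w_i^2/n=o_p(1)$. Lemma \ref{lln} gives the limit.

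In $\wh V_\mu$, the outcome of the $k$th donor of an arm enters at most $g_k+g_{k+1}$ terms. By the Efron--Stein inequality and Lemma \ref{gap}(a), the conditional variance is $o_p(1)$. The four neighbors of a unit are distinct. So by \eqref{bias} the conditional mean is $n^{-1}\sum(E_i\bar H_i)^2+o_p(1)$, and Lemma \ref{lln}(a) gives the limit.

In $\wh c$, the coefficients of the $D_i$ are i.i.d.\ and uniformly integrable, so we may truncate them. Replace the neighbor's residual by $E_iH_i$. The error consists of conditionally centered terms that are one-dependent within each arm, and of differences of conditional means with bounded sum. Its average is $o_p(1)$. The law of large numbers and Lemma \ref{lln}(a) then give the limit. This proves \eqref{boot} in the first case.

\emph{The case $E\Omega=\infty$.} The term $n(\wh V_\mu-\wh c^{\,\T}\wh\cI^{-1}\wh c\,)$ is $O_p(n)$ and so is negligible. For fixed $\delta$, whp no unit of $\cE$ has $S_i(\wh\theta)\in[\delta,1-\delta]$. So the reduction in the proof of Theorem \ref{t2} applies to $\Psi_n^*$ as well, and we work under $P_h$. Light arms are again negligible.

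For a heavy arm, the scores of the units in $\cE_\omega$ tend to zero uniformly, because $m/n\to0$. By Assumption 4 and $m\to\infty$, the centered empirical law of their residuals tends to $\Pi_\omega$ in $d_2$. The bound \eqref{couple} then handles the sum over $\cE$.

Outside $\cE$, Lemma \ref{gap}(a) gives $\max w_i=o_p(a_n)$. So $a_n^{-1}\sum_{i\notin\cE}w_i\varepsilon_i$ is conditionally close in $d_2$ to the normal law with the same variance. The conditional variance of $\frac12\sum_{i\notin\cE}w_i^2D_i^2$ is $o_p(a_n^4)$. Splitting the donors as after \eqref{couple} shows that its conditional mean is $\sum_{i\notin\cE}w_i^2\var(\varepsilon_i\mid\cG)+o_p(a_n^2)$. This proves \eqref{boot}.

\emph{Coverage.} Theorems \ref{t1} and \ref{t2} and \eqref{boot} give the order of $\wh s$ and part (c). The fourth moment of $\Psi_n$ is $O_p(1)$, so $\Psi_n$ is tight in $\mathcal P_2$. Every subsequence therefore has a further subsequence along which $(\Psi_n^*,T_n)$ converges in distribution to some $(\Psi,Z')$. Here $Z'$ has law $\Psi$ given $\Psi$, and $\Psi$ has positive variance. By Skorokhod's representation we may take the convergence to be almost sure.

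Let $q^-(u)\le q^+(u)$ be the smallest and largest $u$-quantiles of $\Psi$. All limit points of the $u$-quantile of $\Psi_n^*$ lie between them. So the widened interval eventually covers $\beta_0$ on the event
\[
q^+(\alpha/2)\le Z'\le q^-(1-\alpha/2),
\]
which has probability at least $1-\alpha$. This proves (a).

If $\Psi$ is almost surely continuous, then $Z'$ lies in $[q^-(u),q^+(u)]$ with probability zero, and the coverage without widening tends to $1-\alpha$. When $\ell$ is slowly varying, $\Psi$ is normal. Under \eqref{rv}, continuity was shown in the proof of Theorem \ref{t3}. If the laws $\Pi_\omega$ of the heavy arms are continuous, then $\Psi$ either has a continuous independent summand or is normal. This proves (b). \qed

\end{document}
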